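\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\Xll}{\boldsymbol{\Xi}^{\ell\ell}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tT}{\mathtt{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
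\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}

\title{\bf Which Self-Similar Markov Trees Can Grow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textit{When does a self-similar Markov tree contain smaller copies of itself?}\end{center}
Curien, Fleurat and Twigt proved that the trees started from different decorations can be nested if the splitting measure is transported by a suitable deterministic flow. We give a necessary and sufficient condition, with no regularity assumption: nesting is possible exactly when the self-similarity index is at most a threshold given by a variational formula. The nested family can always be built by grafting independent trees. It can be made continuous for fragmentation trees and for binary conservative trees, but not in general. It follows that the A\"id\'ekon--Da Silva tree can be nested although it has no such flow, and that the Brownian growth-fragmentation tree of index $3/2$ cannot be nested by any coupling.
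\end{abstract}

\section{Introduction}

\paragraph{Self-similar Markov trees.} A decorated tree $\tT=(T,d,\rho,g)$ is a rooted compact real tree with an upper semi-continuous function $g:T\to\R_+$. A self-similar Markov tree (ssMt) is a family $(\Q_x)_{x>0}$ of laws of decorated trees, which record the genealogy and the sizes of a system of particles issued from one particle of size $x$. It is specified by a quadruplet $(\mathrm a,\sigma^2,\bXi;\alpha)$. The first two entries are a drift and a Gaussian coefficient, $\alpha>0$ is the self-similarity index, and the \textbf{splitting measure} $\bXi$ lives on
\[
\cE=\{\by=(y_0,y_1,\dots): y_0\geq0,\ y_1\geq y_2\geq\cdots\to0\}.
\]
At rate $x^{-\alpha}\bXi(\dd\by)$, a particle of size $x$ takes the size $xy_0$ and begets children of sizes $xy_1,xy_2,\dots$ We give $\cE$ the supremum norm and the coordinate-wise order, and write $\be=(1,0,0,\dots)$ for the trivial splitting.

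Several quadruplets, called bifurcators of one another, describe the same ssMt. The \textbf{locally largest} one has the splitting measure $\Xll$ on $\cE^\downarrow\setminus\{\be\}$ obtained by ranking the coordinates, where $\cE^\downarrow=\{\by\in\cE:y_0\geq y_1\}$. In this paper an ssMt is any of the trees constructed by Bertoin, Curien and Riera \cite{BCR} in the subcritical case, or by Curien, Hu and Qian \cite{CHQ} in the critical case. Killing is allowed. We only leave out the trees reduced to a segment, that is, we assume $\Xll(y_1>0)>0$.

Write $\tT'\subset\tT$ if there is a root-preserving isometric embedding $\varphi:T'\to T$ with $g'\leq g\circ\varphi$. A \textbf{nested family} is a process $(\tT_x)_{x>0}$ such that each $\tT_x$ has law $\Q_x$ and, almost surely, $\tT_{x'}\subset\tT_x$ for all $x'<x$.

\subsection{The characterization theorem}

\paragraph{Growing condition.} Curien, Fleurat and Twigt \cite{CFT} call $(\bXi;\alpha)$ \emph{$G$-growing} if there is a multiplicative group $(G_x)_{x>0}$ of maps of $\cE$ such that $G_x$ sends $\bXi$ to $x^{-\alpha}\bXi$, the paths $x\mapsto xG_x(\by)$ increase, and some continuity and Lipschitz conditions hold. Their main theorem then provides a continuous nested family, which grows by the grafting of independent ssMt. Another growth of the Brownian tree has since been found in \cite{CCFT}. These results say nothing when the $G$-growing condition fails. For discrete trees both answers occur: uniform binary trees can be nested \cite{LW}, while some conditioned Galton--Watson trees cannot \cite{Janson}.

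Our criterion involves no maps. A \textbf{test function} is a bounded $C^1$ function $F\geq0$ of finitely many coordinates, non-decreasing in each of them, which vanishes near $\be$ and for which $\langle\by,\nabla F(\by)\rangle$ is bounded. Put
\begin{equation}\label{eq:alphastar}
\alpha_*=\inf_F\ \frac{\int\langle\by,\nabla F(\by)\rangle\,\Xll(\dd\by)}{\int F(\by)\,\Xll(\dd\by)},
\end{equation}
where $F$ ranges over the test functions with a non-zero integral. A subset $U$ of an ordered set is an \emph{upper set} if $\by\in U$ and $\by\leq\by'$ imply $\by'\in U$.

\begin{theorem}[Characterization]\label{thm:main}
For every ssMt, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is a nested family.
\item For each $c\in(0,1)$, the laws $\Q_c$ and $\Q_1$ have a coupling in which $\tT_c\subset\tT_1$.
\item For each $c\in(0,1)$ and each Borel upper set $U$ of $\cE^\downarrow$ with $\be\notin U$,
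\[
\Xll(\{\by: c\by\in U\})\leq c^\alpha\,\Xll(U).
\]
\item $\alpha\leq\alpha_*$.
\end{enumerate}
In this case, the nested family can be chosen with two further properties.
\begin{enumerate}[label=(\roman*)]
\item \textbf{No fixed jump.} For the Gromov--hypograph distance, $x\mapsto\tT_x$ is c\`adl\`ag, and it is almost surely continuous at each fixed $x$.
\item \textbf{Grafting.} For fixed $x'<x$, there are countably many points $p_j\in T_{x'}$ and weights $w_j>0$ such that $T_x$ is obtained from $T_{x'}$ by gluing a decorated tree on each $p_j$. Given $(\tT_r)_{r\leq x'}$ and $(p_j,w_j)_j$, seen up to isometry, these trees are independent with laws $\Q_{w_j}$.
\end{enumerate}
\end{theorem}

Some comments are in order.
\begin{itemize}
\item No Markov property or regularity is asked of the couplings in (a) and (b). Their existence does not depend on $\mathrm a$, on $\sigma^2$ or on the killing rate, and the endpoint $\alpha=\alpha_*$ is always admissible.
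\item Formula \eqref{eq:alphastar} is dual to the problem studied in \cite[Section 5]{CFT}, where one looks for a smooth vector field $\mathtt V\leq\mathrm{Id}$ with $\mathrm{div}(\mathtt V\bXi)=-\alpha\bXi$. Indeed, for such a field, $\alpha\int F\,\dd\bXi=\int\langle\mathtt V,\nabla F\rangle\,\dd\bXi\leq\int\langle\by,\nabla F\rangle\,\dd\bXi$.
\item In \cite{CFT} the smaller tree is also a function of the larger one, and the weights are functions of the smaller tree (both trees being suitably marked). This comes from $G$ being deterministic. We do not claim it in general, nor that the family is a Markov process in $x$.
\end{itemize}

\paragraph{Continuity.} We say that $\bXi$ is \emph{conservative} if $\sum_iy_i=1$ almost everywhere, and \emph{binary} if $y_2=0$ almost everywhere. The regular growth measures of the next statement are introduced in Definition \ref{def:growth}. Every $G$-growing pair has one.

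\begin{theorem}[Continuous growth]\label{thm:cont}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If some bifurcator has a regular growth measure, then there is a continuous nested family with the grafting property.
\item Suppose that $\Xll$ is conservative, and that either it is binary or $\int(1-y_0)\,\dd\Xll<\infty$. Then such a family exists if and only if $\alpha\leq\alpha_*$.
\item There is a binary subcritical ssMt without killing which has nested families, none of which is continuous.
\end{enumerate}
\end{theorem}

Outside the two classes in (2), we have no exact criterion for continuity.

\paragraph{Idea of the proof.} Nested trees have ordered decorations at each height, and letting the height tend to $0$ gives (d). Conversely, Strassen's theorem \cite{Strassen} turns (c) into an infinite measure on increasing paths of splittings, in the spirit of Kamae and Krengel \cite{KK}. This measure replaces the orbits of $G$ in the stochastic differential equation (SDE) of \cite{CFT}. Since the coefficients are then merely monotone, we remove the small jumps in a way which respects the order, and take a weak limit. Conditions on upper sets are classical in the comparison of Markov processes \cite{Massey,Wang}, and order-preserving couplings of monotone Feller processes on the line are built in \cite{BF}. Here the offspring has to be ordered as well.

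\subsection{Fragmentation trees}

The fragmentation trees of Haas and Miermont \cite{HM} are the ssMt for which $\Xll$ is conservative, $\int(1-y_0)\,\dd\Xll<\infty$, and sizes change only through splittings. They include the Brownian and stable trees. For them, the criterion also settles the question for the bare metric trees.

\begin{theorem}[Cutting fragmentation trees]\label{thm:frag}
For a fragmentation tree, $\alpha\leq\alpha_*$ holds if and only if, for each $c\in(0,1)$, the laws $\Q_c$ and $\Q_1$ have a coupling in which $T_c$ embeds isometrically in $T_1$, root on root.
\end{theorem}

\subsection{Two trees from planar geometry}

Two natural ssMt are found not to be $G$-growing in \cite[Examples 10 and 11]{CFT}, and Theorem \ref{thm:main} tells them apart. For the Brownian growth-fragmentation tree of index $3/2$, no two distinct laws $\Q_{x'}$ and $\Q_x$ can be nested (Example \ref{ex:BGF}). The tree of A\"id\'ekon and Da Silva \cite{ADS}, on the other hand, has $\alpha=\alpha_*=1$, so it has a nested family (Example \ref{ex:ADS}). Its splittings are of two kinds, and the conservative ones alone violate (c). The deficit is made up by letting a splitting change its kind as $x$ increases.

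\section{Growing a single branch}

\subsection{Decoration-reproduction processes}

We follow \cite[Section 2.2]{BCR}. The measure $\bXi$ gives no mass to $\be$, is finite outside each neighbourhood of $\be$, and integrates $1\wedge\log^2y_0$. Let $W$ be a Brownian motion and $M$ an independent Poisson measure of intensity $\dd s\,\bXi(\dd\by)$. Let $\xi$ be the L\'evy process with Brownian part $\sigma W$, a jump $\log y_0$ at each atom $(s,\by)$ of $M$, and $\E[\e^{p\xi_s}]=\e^{s\psi(p)}$, where
\[
\psi(p)=\tfrac12\sigma^2p^2+\mathrm ap+\int\big(y_0^p-1-p\log y_0\,\mathbf 1_{|\log y_0|\leq1}\big)\,\dd\bXi .
\]
An atom with $y_0=0$ kills $\xi$ by sending it to $-\infty$. The cumulant is $\kappa(p)=\psi(p)+\int\sum_{i\geq1}y_i^p\,\dd\bXi$. For every ssMt there is $\gamma>0$ with $\kappa(\gamma)\leq0$, and we fix one. Since the tree branches, $\psi(\gamma)<0$.

For $x>0$ put $\vartheta_s=x^\alpha\int_0^s\e^{\alpha\xi_r}\dd r$ and $z=\vartheta_\infty<\infty$. Define
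\[
X_{\vartheta_s}=x\e^{\xi_s},\qquad X=0\text{ on }[z,\infty),\qquad
\eta=\sum_{(s,\by)\in M}\sum_{i\geq1}\delta_{(\vartheta_s,\;x\e^{\xi_{s-}}y_i)},
\]
omitting the atoms of size $0$. We call the decoration-reproduction process $\bb=(X,\eta)$ a \textbf{branch}, and denote its law by $P_x$. Under $P_0$ the branch is trivial: $z=0$ and $\eta=0$.

Let $w(t,1)\geq w(t,2)\geq\cdots$ be the sizes of the atoms of $\eta$ at time $t$, completed by zeros. We write $\bb'\leq\bb$ if $X'_t\leq X_t$ and $w'(t,i)\leq w(t,i)$ for all $t$ and $i$. The shifted branch $\theta_t\bb$ consists of $X_{t+\cdot}$ and of the atoms occurring strictly after $t$, translated by $-t$.

\subsection{Growth measures}

Let $\nu_x$ be the image of $x^{-\alpha}\bXi$ under $\by\mapsto x\by$. It is the splitting rate of a particle of size $x$, expressed in absolute sizes.

\begin{definition}[Growth measure]\label{def:growth}
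A \textbf{growth measure} for $(\bXi;\alpha)$ is a $\sigma$-finite measure $\Pi$ on paths $\zeta:(0,\infty)\to\cE$ with non-decreasing right-continuous coordinates, such that for each $x>0$ the image of $\Pi$ under $\zeta\mapsto\zeta(x)$ coincides with $\nu_x$ on $\cE\setminus\{x\be\}$.

Put $\Delta_x(\zeta)=\zeta_0(x)-x$. We call $\Pi$ \textbf{regular} if almost every path has continuous coordinates and $x\mapsto\Delta_x$ is a locally Lipschitz map from $(0,\infty)$ to $L^2(\Pi)$.
\end{definition}

We set $\zeta(0)=(0,0,\dots)$. If $(\bXi;\alpha)$ is $G$-growing in the setting of \cite[Definition 2.1]{CFT}, then the image of $\bXi$ under $\by\mapsto(xG_x(\by))_{x>0}$ is a regular growth measure. The next lemma adapts \cite[Lemma 1]{CFT}.

\begin{lemma}[Upper bound on $\alpha$]\label{lem:alpha}
If a growth measure exists, then $t\mapsto t^\alpha\bXi(y_1>t)$ is non-increasing and $\alpha<\gamma$. Moreover $z$ is integrable under $P_1$, and $\zeta_1(0+)=0$ for $\Pi$-almost every $\zeta$.
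\end{lemma}

\begin{proof}
The quantity $\Pi(\zeta_1(x)>r)=x^{-\alpha}\bXi(y_1>r/x)$ is non-decreasing in $x$, which is the first claim. Hence $t^\alpha\bXi(y_1>t)$ is bounded away from $0$ for small $t$. As $\int y_1^\gamma\,\dd\bXi<\infty$, this forces $\alpha<\gamma$. Jensen's inequality gives $\psi(\alpha)\leq\frac\alpha\gamma\psi(\gamma)<0$, so $z$ has mean $1/|\psi(\alpha)|$. Finally $\Pi(\zeta_1(x)>r)=O(x^{\gamma-\alpha})$ as $x\to0$, by Markov's inequality.
\end{proof}

\begin{proposition}[Existence of growth measures]\label{prop:growth}
Suppose that $\bXi=\Xll$. Then conditions (c) and (d) of Theorem \ref{thm:main}, and the existence of a growth measure, are each equivalent to the validity for all $c\in(0,1)$ of
\begin{equation}\label{eq:T}
\int F(c\by)\,\bXi(\dd\by)\leq c^\alpha\int F(\by)\,\bXi(\dd\by)\qquad\text{for every test function }F.
\end{equation}
\end{proposition}

\begin{proof}
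Let $F$ be a test function and $c\leq1$. Then $F_c=F(c\,\cdot)$ is a test function and $F_c\leq F$. We may differentiate $J(c)=c^{-\alpha}\int F_c\,\dd\bXi$ under the integral sign, and find
\[
cJ'(c)=c^{-\alpha}\int\big(\langle\by,\nabla F_c\rangle-\alpha F_c\big)\,\dd\bXi .
\]
So (d) makes $J$ non-decreasing, which gives \eqref{eq:T}. Conversely \eqref{eq:T} gives $J'(1)\geq0$, which is (d). If $\Pi$ is a growth measure and $U$ is as in (c), then $c\be\notin U$ and
\[
\nu_c(U)=\Pi(\zeta(c)\in U)\leq\Pi(\zeta(1)\in U)=\nu_1(U),
\]
which is (c). Applying (c) to the sets $\{F>r\}$ gives \eqref{eq:T}. It remains to build $\Pi$ from \eqref{eq:T}.

\emph{Step 1: Discretization.} Let $\D_n=\{k2^{-n}:1\leq k\leq n2^n\}$ and $\D=\bigcup_n\D_n$. For $\bw\in\cE^\downarrow$, define $\Phi_n(\bw)$ by rounding $w_0,\dots,w_n$ to the nearest point of $\D_n\cup\{0\}$, downwards in case of a tie, and setting the other coordinates to $0$. The map $\Phi_n$ is non-decreasing, has a finite range, and equals $q\be$ near $q\be$ for $q\in\D_n$. Thus the image $\mu_q$ of $\nu_q$ under $\Phi_n$, with its mass at $q\be$ removed, has a finite total mass $|\mu_q|$. Take $K>2\max_{q\in\D_n}|\mu_q|$ and put
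\[
\bar\mu_q=\mu_q+(K-|\mu_q|)\,\delta_{q\be}.
\]
We claim that $\bar\mu_{q'}(U)\leq\bar\mu_q(U)$ for $q'<q$ in $\D_n$ and every upper set $U$ of the range of $\Phi_n$.
\begin{itemize}
\item Suppose that $q\be\notin U$, so that $q'\be\notin U$. The set $\Phi_n^{-1}(U)$ avoids a neighbourhood of $q\be$, and it is a finite union of sets $\{w_i>r_i\text{ for }i\in I\}$ with $I$ finite. Smoothing each factor $\mathbf 1_{w_i>r_i}$ from below, we write its indicator as an increasing limit of functions $F(\cdot/q)$, where $F$ is a test function. The claim follows from \eqref{eq:T} with $c=q'/q$.
\item Suppose that $q'\be\in U$, so that $q\be\in U$. Then
\[
\bar\mu_q(U^c)=q^{-\alpha}\bXi(\Phi_n(q\by)\notin U)\leq (q')^{-\alpha}\bXi(\Phi_n(q'\by)\notin U)=\bar\mu_{q'}(U^c).
\]
\item In the remaining case, $\bar\mu_{q'}(U)\leq|\mu_{q'}|\leq K-|\mu_q|\leq\bar\mu_q(U)$.
\end{itemize}
By Strassen's theorem \cite{Strassen}, two measures of equal mass on a finite ordered set which compare in this way have a coupling carried by ordered pairs. Chaining these couplings gives a measure $\Pi_n$ on non-decreasing sequences $(\zeta(q))_{q\in\D_n}$ with marginals $\bar\mu_q$. We complete the sequences by $\zeta(q)=q\be$ for $q\in\D\setminus\D_n$.

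\emph{Step 2: Passage to the limit.} Let $\mathcal K$ be the compact space of non-increasing sequences in $[0,\infty]$, with the product topology. The sets $V(x,r)=\{|w_0-x|<r,\ w_1<r\}$ form a neighbourhood basis of $x\be$. Let $\Omega$ be the locally compact space $\mathcal K^{\D}\setminus\{(q\be)_{q\in\D}\}$. Each compact subset of $\Omega$ is covered by finitely many sets $\{\zeta(q)\notin V(q,r)\}$. For large $n$, such a set has $\Pi_n$-measure at most $\nu_q(V(q,r/2)^c)<\infty$. So a subsequence of $(\Pi_n)$ converges vaguely on $\Omega$ to some $\Pi$.

For $q'<q$, the open set $\{\zeta(q')\not\leq\zeta(q)\}$ is $\Pi_n$-null for large $n$, hence $\Pi$-null. If $f$ is continuous on $\mathcal K$ and vanishes near $q\be$, then $\zeta\mapsto f(\zeta(q))$ has compact support in $\Omega$, and
\[
\int f(\zeta(q))\,\dd\Pi=\lim_n\int f\circ\Phi_n\,\dd\nu_q=\int f\,\dd\nu_q.
\]

Now put $\tilde\zeta(x)=\inf_{q>x}\zeta(q)$ for $x>0$. Let $f$ be continuous and vanish on $V=V(x,r)$, and pick $q_1<x<q_2$ in $\D\cap(x-r,x+r)$. By monotonicity, all the functions $f(\zeta(q))$ with $q_1\leq q\leq q_2$ vanish outside $\{\zeta(q_1)\notin V\}\cup\{\zeta(q_2)\notin V\}$, which has finite measure. By dominated convergence,
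\[
\int f(\tilde\zeta(x))\,\dd\Pi=\lim_{q\downarrow x}\int f\,\dd\nu_q=\int f\,\dd\nu_x .
\]
Thus the image of $\Pi$ under $\zeta\mapsto\tilde\zeta$, with the path $x\mapsto x\be$ removed, is a growth measure.
\end{proof}

\begin{proposition}[Regularity in the conservative case]\label{prop:regular}
Suppose that $\bXi=\Xll$ is conservative.
\begin{enumerate}[label=(\arabic*)]
\item If $\int(1-y_0)\,\dd\bXi<\infty$, then every growth measure is regular.
\item If $\bXi$ is binary and $t\mapsto t^\alpha\bXi(y_1>t)$ is non-increasing, then a regular growth measure exists.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Almost every path has $\sum_i\zeta_i(q)=q$ for all $q\in\D$. Its coordinates are non-decreasing, so they are $1$-Lipschitz. Hence $0\leq\Delta_{x'}-\Delta_x\leq x-x'$ for $x'<x$, and
\[
\int(\Delta_{x'}-\Delta_x)^2\dd\Pi\leq(x-x')\int(\Delta_{x'}-\Delta_x)\,\dd\Pi=(x-x')\big(x^{1-\alpha}-(x')^{1-\alpha}\big)\int(1-y_0)\,\dd\bXi .
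\]

(2) For $r>0$ let $Q(r)=\sup\{t:\bXi(y_1>t)>r\}\in(0,1/2]$. Let $\Pi$ be the image of the Lebesgue measure $\dd r$ under
\[
\zeta_1(x)=xQ(x^\alpha r),\qquad\zeta_0(x)=x-\zeta_1(x),\qquad\zeta_2=0 .
\]
We have $\zeta_1(x)>t$ if and only if $r<x^{-\alpha}\bXi(y_1>t/x)$. This identifies the marginals, and by the hypothesis it shows that $\zeta_1$ is non-decreasing. Since $Q$ is non-increasing,
\[
0\leq\zeta_1(x)-\zeta_1(x')\leq(x-x')\,Q((x')^\alpha r)\qquad\text{for }x'<x.
\]
So the paths are continuous and $\zeta_0$ is non-decreasing. The Lipschitz condition follows from $\int Q(r)^2\dd r=\int(1-y_0)^2\dd\bXi<\infty$.
\end{proof}

\subsection{Coupling the branches}

\begin{theorem}[Growing one branch]\label{thm:branch}
Suppose that $(\bXi;\alpha)$ has a growth measure $\Pi$. Then, on some space with a filtration $(\cF_t)$, there is a jointly measurable family $(\bb^x)_{x\geq0}$ of adapted branches with the following properties.
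\begin{enumerate}[label=(\roman*)]
\item \textbf{Law.} The branch $\bb^x$ has law $P_x$. For each finite stopping time $\tau$, the law of $\theta_\tau\bb^x$ given $\cF_\tau$ is $P_{X^x_\tau}$.
\item \textbf{Monotonicity.} For fixed $x'\leq x$, almost surely $\bb^{x'}\leq\bb^x$.
\item \textbf{Continuity.} If $\Pi$ is regular, then almost surely the order holds for all $x'\leq x$, and the maps $x\mapsto X^x$ (in the supremum norm), $x\mapsto z^x$ and $x\mapsto w^x(t,i)$, for all $t$ and $i$, are continuous on $[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Steps 2 and 3 treat a general $\Pi$, and Steps 4 and 5 give a separate construction when $\Pi$ is regular. Steps 1, 4 and 5 adapt \cite[Section 2.3]{CFT}. In particular, the restarting argument of Step 5 comes from there.

\paragraph{Step 1: An SDE driven by $\Pi$.} Let $B$ be a Brownian motion and $N$ an independent Poisson measure of intensity $\dd t\,\Pi(\dd\zeta)$. We consider
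\begin{equation}\label{eq:SDE}
\dd X_t=bX_t^{1-\alpha}\dd t+\sigma X_t^{1-\alpha/2}\dd B_t+\int\Delta_{X_{t-}}(\zeta)\,\hat N(\dd t,\dd\zeta),\qquad X_0=x,
\end{equation}
in one of two situations:
\begin{enumerate}[label=(\Alph*)]
\item $\bXi(y_0\neq1)<\infty$, $\hat N=N$, and $b=\mathrm a+\sigma^2/2-\int\log y_0\,\mathbf 1_{|\log y_0|\leq1}\,\dd\bXi$;
\item $\int(y_0-1)^2\dd\bXi<\infty$, $\hat N$ is $N$ compensated, and $b=\psi(1)$.
\end{enumerate}
A solution is run until it has left every compact subset of $(0,\infty)$, and is then set to $0$. Each atom $(t,\zeta)$ of $N$ produces the births $w(t,i)=\zeta_i(X_{t-})$, $i\geq1$.

Any adapted solution yields in this way a branch of law $P_x$. Indeed, by Definition \ref{def:growth}, the points $(t,\zeta(X_{t-})/X_{t-})$ whose second entry is not $\be$ have compensator $X_t^{-\alpha}\dd t\,\bXi(\dd\by)$. The local martingale $\int X^{-\alpha/2}\dd B$ has bracket $\int X^{-\alpha}\dd t$. Read both in the clock $s=\int X^{-\alpha}\dd t$, and continue them independently if this clock stops. By the martingale characterization \cite[Theorem II.6.3]{IW}, they become a pair distributed as $(M,W)$. In this clock \eqref{eq:SDE} reads
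\[
\dd Y_s=Y_{s-}\Big(b\,\dd s+\sigma\,\dd W_s+\int(y_0-1)\,\hat M(\dd s,\dd\by)\Big),
\]
where $\hat M$ is $M$ in case (A) and $M$ compensated in case (B). The unique solution is $x\e^{\xi_s}$. It can leave all compact subsets of $(0,\infty)$ in finite time only by being killed. So the clock runs forever or until the killing time, and the branch has law $P_x$.

\paragraph{Step 2: A monotone truncation.} For $\eps\geq0$, let $m_\eps(x,w)$ be the median of $\e^{-\eps}w$, $x$ and $\e^\eps w$. This function is homogeneous of degree $1$ and non-decreasing in \emph{both} variables. Replace $\zeta_0(x)$ by $m_\eps(x,\zeta_0(x))$ and $y_0$ by $m_\eps(1,y_0)$, keep the other coordinates, and discard trivial paths and splittings. This turns $\bXi$ into a splitting measure $\bXi^\eps$, and $\Pi$ into a growth measure $\Pi^\eps$ for $(\bXi^\eps;\alpha)$. A jump $u$ of $\xi$ becomes $\mathrm{sgn}(u)(|u|-\eps)^+$. Let $\xi^\eps$, $\psi^\eps$ and $P^\eps_x$ be associated with $(\mathrm a,\sigma^2,\bXi^\eps;\alpha)$. By dominated convergence $\psi^\eps(\gamma)\to\psi(\gamma)$, and we only use $\eps$ so small that $\psi^\eps(\gamma)\leq\psi(\gamma)/2$.

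For $\eps>0$ we are in situation (A). Suppose that $m_\eps(x,\zeta_0(x))\neq x$, that is, $|\log(\zeta_0(x)/x)|>\eps$. By monotonicity, $|\log(\zeta_0(q)/q)|>\eps/2$ at one of the two points $q$ of the grid $\e^{\eps\mathbb Z/2}$ which surround $x$. Hence the paths which move some point of a given compact subset of $(0,\infty)$ have finite $\Pi^\eps$-measure. The equation \eqref{eq:SDE} driven by $\Pi^\eps$ is therefore solved uniquely, one jump after the other.

Let $\bb^{\eps,q}$, $q\in\D$, be the branches obtained from the same noise. They are ordered. Indeed, between jumps two solutions follow the same locally Lipschitz diffusion equation and cannot cross, while jumps and births are given by non-decreasing maps. By uniqueness, the law of $\theta_t\bb^{\eps,q}$ given the noise up to time $t$ is $P^\eps_{X_t^{\eps,q}}$.

\paragraph{Step 3: Removing the truncation.} Let $\mathcal H=[0,\infty)\times(0,\infty]$. We identify a branch with the pair $(\int_0^z\delta_{(t,X_t)}\dd t,\ \eta)$ of Radon measures on $\mathcal H$. Branches then form a Borel subset of the Polish space $\mathcal M$ of such pairs, with the vague topology. Call $f\in C_c(\mathcal H)$ \emph{monotone} if it is non-negative and non-decreasing in its second variable. We use three facts.

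First, $\bb'\leq\bb$ holds if and only if the integrals of all monotone functions against both measures are ordered. For the births, this is seen by approximating the indicators of the sets $\{t\}\times(r,\infty]$. So the order passes to limits.

Second, if branches $\bb_n$ converge to a branch $\bb$, then $X_n\to X$ in Lebesgue measure on bounded intervals. Indeed, for $\phi\in C_c((0,\infty])$, both $\phi(X_n)$ and $\phi(X_n)^2$ converge weakly, so $\phi(X_n)\to\phi(X)$ in $L^2_{\mathrm{loc}}$.

Third,
\begin{equation}\label{eq:feller}
P^{\eps_n}_{x_n}\to P_x\quad\text{weakly, whenever }\eps_n\to0\text{ and }x_n\to x\in[0,\infty),
\end{equation}
where $\eps_n=0$ is allowed. To prove this, build all the $\xi^\eps$ from the same pair $(W,M)$. By Doob's inequality, $\exp\xi^{\eps_n}\to\exp\xi$ locally uniformly in probability. For $f\in C_c(\mathcal H)$, the two integrals of $f$ under $P_x$ are
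\[
\int_0^\infty f(\vartheta_s,x\e^{\xi_s})\,x^\alpha\e^{\alpha\xi_s}\dd s\qquad\text{and}\qquad\sum_{(s,\by)\in M}\sum_{i\geq1}f(\vartheta_s,x\e^{\xi_{s-}}y_i),
\]
and similarly under $P^{\eps_n}_{x_n}$. The contributions of $s\leq S$ converge in probability, since only finitely many births matter. The times $s>S$ contribute only if the particle or one of its children then exceeds a level $r=r(f)>0$. By the supermartingale inequality for $\e^{\gamma\xi^\eps}$ and a first moment bound on the births, this has probability at most $C\e^{S\psi(\gamma)/2}$, uniformly in $n$. This proves \eqref{eq:feller}.

By \eqref{eq:feller}, the families $(\bb^{1/n,q})_{q\in\D}$ are tight in $\mathcal M^\D$. Passing to a subsequence and using Skorokhod's representation, we assume that they converge almost surely. The limit $(\hat\bb^q)_{q\in\D}$ is an ordered family with marginals $P_q$. For $x\geq0$, let $\bb^x$ be the limit in $\mathcal M$ of $\hat\bb^q$ as $q$ decreases strictly to $x$. It exists because the integrals of monotone functions decrease, and these functions dominate $C_c(\mathcal H)$ and determine Radon measures. By \eqref{eq:feller}, $\bb^x$ has law $P_x$. When it is not a branch, which has probability $0$ for fixed $x$, we replace it by the trivial branch. Property (ii) is clear.

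Let $\mathcal G_s$ be generated by the restrictions of all the $\hat\bb^q$ to the time interval $[0,s)$, and let $\cF_t$ be the completion of $\bigcap_{s>t}\mathcal G_s$. Let $\Gamma$ and $\Psi$ be bounded continuous functions of finitely many integrals of functions in $C_c(\mathcal H)$. For $\Gamma$, these are integrals against the $\hat\bb^q$, with time support in $[0,s)$. For $\Psi$, they are integrals against one branch, with time support in $(0,\infty)$. Then, for $s'>s$,
\[
\E\Big[\Gamma\int_s^{s'}\Psi(\theta_t\bb^x)\,\dd t\Big]=\E\Big[\Gamma\int_s^{s'}P_{X^x_t}(\Psi)\,\dd t\Big].
\]
Indeed, the corresponding identity for $\bb^{\eps,q}$ holds by Step 2. It survives the limits $\eps\to0$ and $q\downarrow x$, by the second fact and \eqref{eq:feller}. Both integrands are right-continuous in $t$, so $\E[\Gamma\,\Psi(\theta_s\bb^x)]=\E[\Gamma\,P_{X^x_s}(\Psi)]$. This extends to all bounded $\mathcal G_s$-measurable $\Gamma$. Approximating $\tau$ strictly from above by dyadic times now gives (i).

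\paragraph{Step 4: Strong solutions in the regular case.} Assume that $\Pi$ is regular. We are then in situation (B), with locally Lipschitz coefficients. So \eqref{eq:SDE} has a unique strong solution from any starting point and any stopping time \cite[Theorem IV.9.1]{IW}. Property (i) follows from Step 1 and the strong Markov property of $(B,N)$.

Two solutions with $X\leq Y$ at a stopping time remain ordered afterwards. To see this, stop them when one of them leaves a compact set, and apply It\^o's formula to $((X-Y)^+)^2$, smoothed without changing it on $\{X\leq Y\}$. Its drift vanishes when $X\leq Y$, because then $\zeta_0(X)\leq\zeta_0(Y)$. Otherwise it is at most $C(X-Y)^2$. Gr\"onwall's lemma shows that $(X-Y)^+$ stays equal to $0$. In particular, the solutions $X^q$, $q\in\D$, are ordered.

For an integer $m\geq2$, let $Y^{m,q}$ be the solution started from $q$ of the equation whose coefficients are composed with the projection on $[1/m,m]$. It agrees with $X^q$ up to and including the exit time of $[1/m,m]$. The new coefficients are globally Lipschitz, so the inequalities of Doob and Gr\"onwall give
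\[
\E\Big[\sup_{t\leq m}|Y^{m,q}_t-Y^{m,q'}_t|^2\Big]\leq C_m(q-q')^2.
\]
By Kolmogorov's criterion, $q\mapsto Y^{m,q}$ is almost surely uniformly continuous on bounded subsets of $\D$, for the supremum norm on $[0,m]$.

\paragraph{Step 5: Absorption and continuity.} Fix $\delta,t_0>0$. We claim that almost surely there is $\eps\in(0,\delta)$ such that, for all $q\in\D$ and $t\leq t_0$,
\begin{equation}\label{eq:absorb}
X^q_t<\eps\quad\Longrightarrow\quad\sup_{s\geq t}X^q_s\leq\delta\ \text{ and }\ z^q\leq t+\delta .
\end{equation}
Given $\eps$, put $\tau_0=0$. Let $R^k$ be the solution started from $2\eps$ at time $\tau_k$, and let $\tau_{k+1}$ be its first passage time below $\eps$. The variables $\eps^{-\alpha}(\tau_{k+1}-\tau_k)$ are positive and i.i.d., with a law which does not depend on $\eps$. So for a large constant $C$ and $n=\lceil C\eps^{-\alpha}\rceil$, we have $\PP(\tau_n>t_0)\to1$ as $\eps\to0$. The probability that some $R^k$ with $k<n$ exceeds $\delta$, or lives longer than $\delta$, is at most
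\[
n\Big((2\eps/\delta)^\gamma+P_1\big(z>\delta(2\eps)^{-\alpha}\big)\Big).
\]
This tends to $0$ by Lemma \ref{lem:alpha}. If $X^q_t<\eps$ and $\tau_k\leq t<\tau_{k+1}$, then $X_t^q<R^k_t$. By Step 4, applied at the first time after $\tau_k$ when $X^q<R^k$, we have $X^q\leq R^k$ on $[t,\infty)$. Thus \eqref{eq:absorb} holds with a probability tending to $1$ as $\eps\to0$, which proves the claim.

Work on the event where the claim holds for all rational $\delta$ and $t_0$. Fix an integer $x_0$ and a rational $\delta$. Take $t_0\geq z^{x_0}$, then $\eps$ as in \eqref{eq:absorb}, then an integer $m>\max(2/\eps,t_0,\sup X^{x_0})$. Let $q'<q\leq x_0$ be so close that $Y^{m,q}$ and $Y^{m,q'}$ differ by less than $\eps/2$ on $[0,m]$. Let $t$ be the first passage time of $X^{q'}$ below $1/m$. On $[0,t]$ we have $0\leq X^q-X^{q'}<\eps/2$, so $X^q_t<\eps$. By \eqref{eq:absorb},
\[
\sup_{s\geq0}|X^q_s-X^{q'}_s|\leq\delta\qquad\text{and}\qquad t\leq z^{q'}\leq z^q\leq t+\delta .
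\]
Hence $q\mapsto(X^q,z^q)$ extends to a continuous non-decreasing map on $[0,\infty)$. By \eqref{eq:absorb}, it is trivial at $0$, and $z^x$ is the absorption time of $X^x$ for every $x$. For fixed $x$, Step 4 shows that $X^x$ is almost surely the solution started from $x$. Finally, $w^x(t,i)=\zeta_i(X^x_{t-})$ is continuous and non-decreasing in $x$, since $\zeta_i$ is continuous on $[0,\infty)$ by Lemma \ref{lem:alpha}.
\end{proof}

\section{Construction of a nested family}

\subsection{Background on the gluing construction}

Individuals are indexed by the Ulam tree $\U$. The ancestor receives a branch of law $P_x$. Recursively, each atom $(t,w)$ of a branch gives a child, with an independent branch of law $P_w$. An individual $u$ is represented by a segment of length $z_u$, glued at its birth time on the segment of its parent. The completion of the result is $T$. The hypograph $\{(v,r):0\leq r\leq g(v)\}$ is the closure of the union of the hypographs of the $X_u$. The Gromov--hypograph distance compares the roots and, in the Hausdorff distance, the hypographs, after isometric embeddings of the trees in a common space.

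We use the following facts from \cite[Chapters 1, 2 and 5]{BCR} and \cite[Section 2]{CHQ}. Almost surely $T$ is compact and, for each $r>0$, only finitely many $X_u$ exceed $r$. The law $\Q_x$ of the decorated tree does not depend on how children are numbered. It is the law of $(T,x^\alpha d,\rho,xg)$ under $\Q_1$. Finally, the locally largest bifurcator gives the same laws.

\subsection{Construction of the decorated trees}

\begin{proposition}\label{prop:trees}
If $(\bXi;\alpha)$ has a growth measure, then there is a nested family with properties (i) and (ii) of Theorem \ref{thm:main}. If the growth measure is regular, the family can be taken continuous.
\end{proposition}

\begin{proof}
As in \cite[Section 3]{CFT}, we couple branch by branch. For $u\in\U$, let $(\bb_u^x)_{x\geq0}$ be independent copies of the family of Theorem \ref{thm:branch}. Enumerate measurably as $(t_{uj},i_{uj})_{j\geq1}$ the pairs $(t,i)$ such that $w_u^n(t,i)>0$ for some integer $n$. There are infinitely many by Lemma \ref{lem:alpha}. Define
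\[
\chi^x(\varnothing)=x,\qquad\chi^x(uj)=w_u^{\chi^x(u)}(t_{uj},i_{uj}).
\]
Take a half-line $I_u$ for each $u$, glue the origin of $I_{uj}$ at the point $t_{uj}$ of $I_u$, and call $\mathbb A$ the completed tree. Let $H_u^x\subset\mathbb A\times\R_+$ be the closed hypograph of the branch $\bb_u^{\chi^x(u)}$, drawn over $I_u$ up to its lifetime. It is empty if $\chi^x(u)=0$. Let $H^x$ be the closure of $\bigcup_uH^x_u$.

\medskip\noindent\textbf{Law and monotonicity.} The labels $\chi^x(u)$ depend only on the families of the strict ancestors of $u$. So, given the earlier generations, the branches of one generation are independent with laws $P_{\chi^x(u)}$. Hence, for fixed $x$, the set $H^x$ is the hypograph of a tree of law $\Q_x$. For fixed $x'<x$, induction on generations and Theorem \ref{thm:branch}(ii) give $\chi^{x'}\leq\chi^x$ and $H^{x'}\subset H^x$ almost surely.

For every $x>0$, let $\tT_x$ be the decorated tree with hypograph $\bigcap_{q\in\D,\,q>x}H^q$. This family is non-decreasing. It is c\`adl\`ag, because monotone sequences of compact subsets of a compact set converge in the Hausdorff distance.

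\medskip\noindent\textbf{No fixed jump.} By scaling, $x\mapsto\Q_x$ is weakly continuous. So for fixed $x$ both $\tT_{x-}$ and $\tT_x$ have law $\Q_x$, and $H^x$ lies between their hypographs. Now two nested random compact metric spaces with the same law coincide almost surely. Indeed, the functionals
\[
K\longmapsto\max_{a_1,\dots,a_n\in K}\phi\big((d(a_i,a_j))_{i,j}\big),\qquad\phi\text{ bounded and continuous},
\]
are monotone, so they almost surely agree on the two spaces. Countably many of them determine the isometry class, and a compact space is not isometric to a proper subset of itself. Thus almost surely $\tT_{x-}=\tT_x$, with hypograph $H^x$.

\medskip\noindent\textbf{Grafting.} Fix $x'<x$, and let $\tau$ be the lifetime of $\bb_\varnothing^{x'}$. The $\sigma$-field $\cF_\tau$ of the ancestor determines the branches $\bb_\varnothing^r$ for $r\leq x'$, and $\bb_\varnothing^x$ on $[0,\tau]$. The arrays of families attached to the children and their descendants are i.i.d.\ and independent of the ancestor's family. They remain so after any renumbering which depends only on that family. We may therefore list the children born in $[0,\tau]$ in an $\cF_\tau$-measurable way. By Theorem \ref{thm:branch}(i), the following objects are independent given $\cF_\tau$:
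\begin{itemize}
\item the tree formed by $\theta_\tau\bb_\varnothing^x$ and its descendants, which has law $\Q_{X^x_\tau}$;
\item the subtree of each child $j$ born in $[0,\tau]$ with $\chi^{x'}(j)=0$, which has law $\Q_{\chi^x(j)}$;
\item the array of each child $j$ with $\chi^{x'}(j)>0$, which has its original law.
\end{itemize}
The non-trivial trees in the first two items are those grafted on the ancestor's segment of $T_{x'}$. We repeat the argument inside each array of the third item, generation after generation. The information revealed in this way determines, up to isometry, the trees $(\tT_r)_{r\leq x'}$, the grafting points and the weights. Given this information, the grafted trees are independent with the announced laws. They cover $T_x\setminus T_{x'}$, since $T_{x'}$ is closed.

\medskip\noindent\textbf{Continuity.} Assume that $\Pi$ is regular. By Theorem \ref{thm:branch}(iii), each map $x\mapsto\chi^x(u)$ is continuous and non-decreasing, and $x\mapsto H^x_u$ is continuous wherever $\chi^x(u)>0$. If $\chi^x(u)=0$ and $x_n\to x$, then the non-empty sets $H^{x_n}_u$ have diameters tending to $0$, and each meets the corresponding set of the parent of $u$. It follows that $H^x_A=\bigcup_{u\in A}H^x_u$ is continuous in $x$, for every non-empty finite set $A\subset\U$ stable under taking ancestors.

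Fix an integer $x_0$, and let $T_A\subset T_{x_0}$ be the union of the segments indexed by $A$. Let $x\leq x_0$, $u\notin A$ and $(v,r)\in H^x_u$. The projection $p$ of $v$ on $T_A$ is the birth place of the first ancestor of $u$ outside $A$, so $(p,0)\in H^x_A$. Therefore
\[
\sup_{x\leq x_0}d_{\mathrm{Haus}}(H^x,H^x_A)\leq d_{\mathrm{Haus}}(T_{x_0},T_A)+\sup_{u\notin A}\,\sup_t X_{u,t}^{\chi^{x_0}(u)} .
\]
The right-hand side tends to $0$ as $A\uparrow\U$. So $x\mapsto H^x$ is continuous, and $H^x$ is the hypograph of $\tT_x$ for all $x$.
\end{proof}

\section{The generator and the converse}

In this section $\bXi=\Xll$. We write $\E_x$ for the expectation when the ancestor has size $x$.

\subsection{Decorations at small heights}

\begin{lemma}[Maximal inequality]\label{lem:max}
For all $x,r>0$ we have $\Q_x(\max g>r)\leq(x/r)^\gamma$.
\end{lemma}

\begin{proof}
Let $\Sigma_s$ be the sum of $x^\gamma\e^{\gamma\xi_s}$ and of the $\gamma$-th powers of the sizes of the ancestor's children born up to the L\'evy time $s$. Its mean is $x^\gamma(1+\kappa(\gamma)\int_0^s\e^{t\psi(\gamma)}\dd t)\leq x^\gamma$. By the Markov property, $\Sigma$ is a supermartingale. Suppose that the bound holds, for all starting sizes, when only the first $n$ generations are counted, as it does for $n=0$. Let $\tau\leq\infty$ be the first passage time of $x\e^\xi$ above $r$. The probability that $r$ is exceeded in the first $n+1$ generations is then at most $r^{-\gamma}\E_x[\Sigma_\tau]\leq(x/r)^\gamma$. We conclude by induction.
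\end{proof}

Let $\bZ(t)\in\cE^\downarrow$ be the ranked sequence of the sizes of the individuals alive at time $t$, where time is the distance to the root.

\begin{lemma}[The generator]\label{lem:gen}
For every test function $F$, we have $t^{-1}\E_1[F(\bZ(t))]\to\int F\,\dd\bXi$ as $t\to0$.
\end{lemma}

\begin{proof}
Assume that $F\leq1$, and choose $r_0\leq1/2$ such that $F(\by)=0$ when $\|\by-\be\|\leq r_0$. For $\delta\leq r_0/10$, put
\[
L=\{\|\by-\be\|>\delta\},\qquad\lambda=\bXi(L)<\infty,\qquad I_\delta=\int_{L^c}\sum_{i\geq1}y_i^\gamma\,\dd\bXi .
\]
We take $\delta$ so small that $\lambda>0$. Let $(S,\mathbf Y)$ be the first atom of $M$ in $L$. Let $\check\xi$ be $\xi$ without the jumps due to atoms in $L$, and attach independent ssMt to the births generated by $\check\xi$ and the atoms outside $L$. This auxiliary system is independent of $(S,\mathbf Y)$. We use it to build the ancestor, and the trees issued from it, before the L\'evy time $S$.

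For $r\leq1/2$, let $A(s,r)$ be the event that $|\e^{\check\xi}-1|\leq r$ on $[0,s]$ and that all the auxiliary trees born in $[0,s]$ have $\max g\leq r$. By Lemma \ref{lem:max} and the compensation formula,
\begin{equation}\label{eq:A}
\PP(A(s,r)^c)\leq\PP\Big(\sup_{[0,s]}|\e^{\check\xi}-1|>r\Big)+s(2/r)^\gamma I_\delta .
\end{equation}
This tends to $0$ with $s$. For $r=r_0$ the first term is $O(s^2)$. Indeed $|\check\xi|$ has to exceed $r_0/2$ with jumps bounded by $2\delta$. This requires two successive displacements of size $r_0/8$, and each has probability $O(s)$ by Doob's inequality.

Define $\varsigma_t$ by $\int_0^{\varsigma_t}\e^{\alpha\check\xi_s}\dd s=t$. On $A(2^\alpha t,r)$ we have $\varsigma_t\leq2^\alpha t$, and if moreover $S>\varsigma_t$, then $\|\bZ(t)-\be\|\leq r$. This has two consequences. First, $\bZ(t)\to\be$ in probability as $t\to0$. Second, with $A_t=A(2^\alpha t,r_0)$, the quantity $t^{-1}\E_1[F(\bZ(t))]$ differs by at most $t^{-1}\PP(A_t^c)$ from
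\begin{equation}\label{eq:main}
\int_0^{2^\alpha}\dd h\,\e^{-\lambda th}\int_L\bXi(\dd\by)\ \E_1\big[F(\bZ(t))\,\mathbf 1_{A_t\cap\{th\leq\varsigma_t\}}\ \big|\ S=th,\ \mathbf Y=\by\big].
\end{equation}
Since $\varsigma_t/t\to1$, the indicator tends in probability to $\mathbf 1_{h<1}$ for $h\neq1$.

Fix $h<1$ and $\by$ with $\sum_iy_i^\gamma<\infty$. At the L\'evy time $th$, the particles of sizes $\e^{\check\xi_{th}}y_i$, $i\geq0$, start independent ssMt, which are observed at a height at most $t$. By the first consequence and scaling, the $i$-th of them contributes to $\bZ(t)$ a sequence tending to $y_i\be$. By Lemma \ref{lem:max}, those with $i>n$ exceed a level $r$ with probability at most $(2/r)^\gamma\sum_{i>n}y_i^\gamma+o(1)$. The trees born earlier are negligible by \eqref{eq:A}. So $\bZ(t)\to\by$ in conditional probability, and \eqref{eq:main} tends to $\int_LF\,\dd\bXi=\int F\,\dd\bXi$.

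Finally $\limsup_{t\to0}t^{-1}\PP(A_t^c)\leq2^\alpha(2/r_0)^\gamma I_\delta$, and $I_\delta\to0$ as $\delta\to0$.
\end{proof}

\begin{proposition}[Necessity]\label{prop:nec}
Let $c\in(0,1)$. If $\Q_c$ and $\Q_1$ have a coupling in which $\tT_c\subset\tT_1$, then \eqref{eq:T} holds for this value of $c$.
\end{proposition}

\begin{proof}
There are countably many times of births, jumps and deaths. By Fubini's theorem, almost every $t$ is almost surely not one of them. In that case $\bZ(t)$ is the ranked sequence of the values of $g$ at height $t$. An embedding preserves heights and is injective, so $\E_c[F(\bZ(t))]\leq\E_1[F(\bZ(t))]$ for almost every $t$. By scaling, the left-hand side equals $\E_1[F(c\bZ(c^{-\alpha}t))]$. Divide by $t$ and apply Lemma \ref{lem:gen} to $F$ and to $F(c\,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cont}]
Clearly (a) implies (b). By Propositions \ref{prop:nec} and \ref{prop:growth}, (b) implies (c) and (d), and each of these provides a growth measure for $\Xll$. Proposition \ref{prop:trees} then gives (a), with (i) and (ii). The same proposition proves Theorem \ref{thm:cont}(1). For (2), combine this with Theorem \ref{thm:main}, Lemma \ref{lem:alpha}, and Propositions \ref{prop:growth} and \ref{prop:regular}. Part (3) is Example \ref{ex:jump} below.
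\end{proof}

\subsection{Forgetting the decoration}

To prove Theorem \ref{thm:frag}, we recover the decoration as a limit of monotone functionals of the bare tree. They are modelled on the weighted lengths of \cite[Chapter 2]{BCR}, with heights in place of decorations.

\begin{proof}[Proof of Theorem \ref{thm:frag}]
One direction is contained in Theorem \ref{thm:main}. For the other, let $\mathsf h(v)$ be the height of the subtree above $v\in T$. The number $n_\eps$ of points with $\mathsf h(v)=\eps$ is also the largest number of pairwise incomparable points with $\mathsf h\geq\eps$. So it can only increase under a root-preserving isometric embedding. The same is true of
\[
L_p(T)=\int_0^\infty n_\eps\,\eps^{p/\alpha-1}\dd\eps=\int_T\mathsf h(v)^{p/\alpha-1}\ell(\dd v),\qquad p\in(1,2],
\]
where $\ell$ is the length measure on the skeleton. The two integrals agree because the skeleton splits into countably many segments along which $\mathsf h$ decreases at unit speed.

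We recall some standard facts \cite{Bertoin,Haas,HM}. Reading every lineage in L\'evy time gives, under $\Q_1$, a homogeneous fragmentation $(V_i(s))_i$ with
\[
\sum_iV_i(s)=1,\qquad\E_1\Big[\sum_iV_i(s)^p\Big]=\e^{s\kappa(p)},\qquad\kappa(p)=\int\Big(\sum_{i\geq0}y_i^p-1\Big)\dd\bXi .
\]
Here $\kappa(p)<0$ for $p>1$, and $\kappa(1+)=0$. Given $V(s)$, the subtrees above the fragments are independent with laws $\Q_{V_i(s)}$. The height $\mathsf H$ of $T$ has all positive moments.

We also have $\Q_1(\mathsf H<t)=O(t)$, since $\xi$ stays above $-\log2$ on $[0,2^\alpha t]$ with probability $1-O(t)$. So $\mathsf H$ has finite moments of every order larger than $-1$. Choose $r\in(1,2]$ with $r(1/\alpha-1)>-1$. Uniformly in $p\in(1,2]$, the variable $\mathsf H^{p/\alpha-1}$ is then bounded in $L^r$, and its mean is bounded away from $0$.

Along a lineage $\dd\ell=V^\alpha\dd s$, so
\[
L_p=\int_0^\infty\sum_iV_i(s)^p\,\mathsf H_i(s)^{p/\alpha-1}\,\dd s,
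\]
where, given $V(s)$, the $\mathsf H_i(s)$ are copies of $\mathsf H$. Thus $l_p:=\E_1[L_p]=\E_1[\mathsf H^{p/\alpha-1}]/|\kappa(p)|$ tends to infinity as $p\downarrow1$. Minkowski's inequality and the bound $\sum_iV_i^p\leq1$ give
\[
\|L_p\|_r\leq C\int_0^\infty\e^{s\kappa(p)/r}\dd s\leq C'l_p .
\]
Now fix $s$. The part of the integral before time $s$ has bounded mean. Therefore, in $L^1$ as $p\downarrow1$,
\[
L_p/l_p=o(1)+\sum_iV_i(s)^p+\sum_iV_i(s)^p(Y_i-1),
\]
where the $Y_i$ are i.i.d.\ copies of $L_p/l_p$, independent of $V(s)$. The first sum tends to $1$. For the second, we use the inequality $\E|\sum_iD_i|^r\leq2\sum_i\E|D_i|^r$ for independent centred variables \cite{vBE}. It bounds the $r$-th moment of this sum by $C\e^{s\kappa(r)}$, uniformly in $p$. Letting $s\to\infty$, we get $L_p/l_p\to1$ in $L^1$.

Choose $p_n\downarrow1$ along which the convergence is almost sure. By scaling, the monotone functional $\limsup_nL_{p_n}/l_{p_n}$ is $\Q_x$-almost surely equal to $x$. For almost every $t$, the non-trivial subtrees above height $t$ have the laws $\Q_{Z_i(t)}$ given $\bZ(t)$. So $\bZ(t)$ is the ranked sequence of the values of this functional on them. An embedding of $T_c$ in $T_1$ therefore orders the two sequences $\bZ(t)$. The proof of Proposition \ref{prop:nec} now gives \eqref{eq:T}, and Proposition \ref{prop:growth} gives $\alpha\leq\alpha_*$.
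\end{proof}

\section{Examples}

\begin{example}[Binary conservative trees]\label{ex:binary}
By Theorems \ref{thm:main} and \ref{thm:cont}, Lemma \ref{lem:alpha} and Proposition \ref{prop:regular}, a binary conservative ssMt has a nested family, and then a continuous one, if and only if
\[
t\longmapsto t^\alpha\,\Xll(y_1>t)\quad\text{is non-increasing.}
\]
For the Brownian tree this function is a multiple of $(1-2t)/\sqrt{1-t}$ on $(0,1/2)$. When $\Xll$ has a positive continuous density, the condition is the inequality of \cite[Proposition 5.2]{CFT}. So the critical values of \cite[Example 9]{CFT} are thresholds for arbitrary couplings.

Atoms, which rule out the $G$-growing property, are allowed. For instance, if $\alpha<1$, the fragmentation tree with $\Xll(y_1>t)=t^{-\alpha}$ on $(0,1/2)$ grows continuously, although $\Xll$ has an atom at $(\frac12,\frac12,0,\dots)$.
\end{example}

\begin{example}[The Brownian growth-fragmentation tree of index $3/2$]\label{ex:BGF}
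Here $\Xll(y_1>t)=C\int_t^{1/2}(s(1-s))^{-5/2}\dd s$, so that
\[
t^{3/2}\,\Xll(y_1>t)=C\big(\tfrac23+5t+O(t^{3/2})\big)\qquad\text{as }t\to0 .
\]
For each $c\in(0,1)$ and $t$ small enough, we get $\Xll(cy_1>t)>c^{3/2}\Xll(y_1>t)$. Since $\mathbf 1_{y_1>t}$ is an increasing limit of test functions, \eqref{eq:T} fails. By Proposition \ref{prop:nec} and scaling, $\Q_{x'}$ and $\Q_x$ cannot be nested for any $x'<x$.
\end{example}

\begin{example}[The A\"id\'ekon--Da Silva tree]\label{ex:ADS}
This ssMt has $\alpha=1$. Up to a constant factor, which we drop, its splitting measure is given by \cite[Example 11]{CFT}
\[
\int F\,\dd\Xll=\int_0^{1/2}\frac{f(s)\,\dd s}{s^2(1-s)^2}+\int_0^\infty\frac{k(s)\,\dd s}{s^2(1+s)^2},
\]
where $f(s)=F(1-s,s,0,\dots)$ and $k(s)=F(1+s,s,0,\dots)$. We show that $\alpha_*=1$.

Let $F$ be a test function, and put $D=\int_0^{1/2}\partial_0F(1-s,s,0,\dots)\,\dd s\geq0$. On the two curves, $\langle\by,\nabla F\rangle$ equals $\partial_0F+sf'$ and $\partial_0F+sk'$ respectively. We use $s^2(1-s)^2\leq1/16$ on the first curve and $\partial_0F\geq0$ on the second, and then integrate by parts:
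\begin{align*}
\int\big(\langle\by,\nabla F\rangle-F\big)\,\dd\Xll
&\geq16D+\int_0^{1/2}\Big(\frac fs\Big)'\frac{\dd s}{(1-s)^2}+\int_0^\infty\Big(\frac ks\Big)'\frac{\dd s}{(1+s)^2}\\
&=16D+8f(\tfrac12)-\int_0^{1/2}\frac{2f(s)\,\dd s}{s(1-s)^3}+\int_0^\infty\frac{2k(s)\,\dd s}{s(1+s)^3}.
\end{align*}
Since $F$ is non-decreasing, we have $k(s)\geq f(s)$ for $s\leq\frac12$, and $k(s)\geq f(\frac12)$ for $s\geq\frac12$. Since $f'\geq-\partial_0F$, we also have $f(s)\leq f(\frac12)+D$ for $s\leq\frac12$. Partial fractions give
\[
C_0:=\int_0^{1/2}\frac2s\Big(\frac1{(1-s)^3}-\frac1{(1+s)^3}\Big)\dd s=2\log3+\frac{56}9<16,\qquad\int_{1/2}^\infty\frac{2\,\dd s}{s(1+s)^3}=C_0-8 .
\]
Therefore
\[
\int\big(\langle\by,\nabla F\rangle-F\big)\,\dd\Xll\geq16D+8f(\tfrac12)-C_0\big(f(\tfrac12)+D\big)+(C_0-8)f(\tfrac12)=(16-C_0)D\geq0 .
\]
So $\alpha_*\geq1$, and the tree has a nested family. As $\Xll(y_1>t)\sim2/t$ when $t\to0$, condition (c) fails for every index larger than $1$, and $\alpha_*=1$. We do not know whether this tree has a continuous nested family.
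\end{example}

\begin{example}[A tree which only grows with jumps]\label{ex:jump}
Take $\alpha=1$, $\sigma=0$ and
\[
\int F\,\dd\bXi=F(\tfrac12,\tfrac12,0,\dots)+\int_0^1F(1,\tfrac h2,0,\dots)\,\frac{\dd h}{h^2}.
\]
Choose the drift so that sizes decrease at unit speed between halvings. Then $\kappa(2)=-2-\frac12+\frac14<0$. We get a growth measure by sampling $h$ from $h^{-2}\dd h$ on $(0,\infty)$ and setting
\[
\zeta(x)=(\tfrac x2,\tfrac x2,0,\dots)\ \text{ for }x<h,\qquad\zeta(x)=(x,\tfrac h2,0,\dots)\ \text{ for }x\geq h .
\]
So nested families exist. Suppose that one of them is almost surely continuous.

For rational $x\in[1,\frac65]$, let $\tau_x$ be the minimum of $\frac15$ and of the ancestor's first halving time in $\tT_x$. Up to time $\tau_x$ the ancestor has size at least $\frac45$. Outside the segment from the root to the first halving, the decoration is at most $\frac35$. Hence
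\[
\tau_x=\tfrac15\wedge\max\{d(\rho,v):g_x(v)\geq r\}\qquad\text{for every }r\in[\tfrac7{10},\tfrac45].
\]
It follows that $|\tau_x-\tau_{x'}|\leq2\eps$ whenever $\tT_x$ and $\tT_{x'}$ are at distance less than $\eps\leq\frac1{10}$. So $x\mapsto\tau_x$ is uniformly continuous on the rationals of $[1,\frac65]$.

If $\tau_x<\frac15$, then $\tT_x$ has a branch point at height $\tau_x$ above which two distinct components meet $\{g>\frac13\}$. By nesting, so does $\tT_{6/5}$. But $\tT_{6/5}$ has only finitely many such points, because finitely many of its individuals exceed $\frac13$. Thus $\tau_x$ takes finitely many values, and it is constant. This is impossible, since
\[
\PP(\tau_x=\tfrac15)=\exp\Big(-\int_0^{1/5}\frac{\dd t}{x-t}\Big)=1-\frac1{5x}
\]
depends on $x$. This proves Theorem \ref{thm:cont}(3).
\end{example}

\end{document}
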